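\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gitq}{/\!\!/}

\begin{document}
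\title{Finite Hilbert stability of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all Hilbert points of a general complete intersection, of any
dimension and any multidegree, are semistable. The $m^{th}$ Hilbert point is
stable unless there is no equation of degree at most $m$, or the only such
equation is a quadric. Semistability also holds for general Artinian complete
intersections, and this case is the core of the proof. We argue by induction on
the number of variables, using complete intersections that are invariant under a
complex reflection. We also exhibit smooth complete intersections whose Hilbert
points remain non-semistable well beyond the degrees of their equations.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the first applications of Geometric Invariant Theory (GIT) is Mumford's
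theorem that a smooth hypersurface of degree $d\geq 3$ is stable
\cite[Proposition 4.2]{git}. For hypersurfaces there is only one notion of
stability, since the Chow point and the $m^{th}$ Hilbert points, $m\geq d$, all
behave like the defining equation. For complete intersections of higher
codimension, stability depends on $m$. For large $m$ one has the following
consequence of Ferretti's formula for the Chow weight of an intersection; see
\cite[Proposition 4.2]{BS}.

\begin{theorem}[Asymptotic Stability]\label{T:asymptotic}
Let $X$ be a smooth complete intersection of smooth hypersurfaces of degree at
least $2$, one of which has degree at least $3$. Then $X$ is Chow stable, and so
its $m^{th}$ Hilbert point is stable for $m\gg 0$.
\end{theorem}

The Chow weight is only the leading coefficient of the Hilbert weights, so this
theorem gives no information about a specified $m$. It leaves open the most basic
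question about the $m^{th}$ Hilbert quotient, namely whether it is non-empty.
Yet these quotients are of real interest. For curves of type $(2,3)$ in $\PP^3$,
for example, Casalaina-Martin, Jensen, and Laza relate them to the last steps of
the log minimal model program for $\overline{M}_4$ \cite{CJL}. In this paper we
answer the question for every dimension, multidegree, and $m$.

Let $S=\CC[x_1,\dots,x_N]$ and fix $\dd=(d_1,\dots,d_c)$, where $0\leq c\leq N$
and $2\leq d_1\leq\dots\leq d_c$. A \emph{complete intersection of type $\dd$} is
an ideal $I\subset S$ generated by a regular sequence of forms of these degrees.
If $c<N$, it defines a subscheme of $\PP^{N-1}$ of dimension $N-1-c$. If $c=N$,
the ring $S/I$ is Artinian. The regular sequences form an open subset
$U_\dd\subset\bigoplus_i S_{d_i}$.

\begin{theorem}[Main Result]\label{T:main}
Let $N\geq 2$. There is a non-empty Zariski open subset
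$U^\circ_\dd\subset U_\dd$ whose members $I$ have the following properties.
\begin{enumerate}
\item The $m^{th}$ Hilbert point of $I$ is semistable for every $m\geq 1$.
\item If $c<N$, the $m^{th}$ Hilbert point of $I$ is stable if and only if the
list of degrees $d_i\leq m$ is neither empty nor equal to $(2)$.
\end{enumerate}
\end{theorem}

For a fixed $m$, Part (1) is Theorem \ref{T:semistable} and Part (2) is Theorem
\ref{T:stable}. By Lemma \ref{L:uniform}, one open set then serves for all $m$.
One cannot replace ``general'' by ``smooth'': in Section \ref{S:unstable} we find
smooth curves of type $(2,d)$ whose $m^{th}$ Hilbert points are non-semistable
for $d\leq m\leq 3d/2-3$.

The earlier results for finite $m$ of which we are aware concern either equal
degrees or particular small multidegrees. Alper, Fedorchuk, and Smyth proved that
all Hilbert points of a general canonical curve are semistable \cite{AFS}, which
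covers curves of types $(2,3)$ and $(2,2,2)$. Fedorchuk proved that the first and
the last non-trivial Hilbert points of every Artinian complete intersection of
type $(d,\dots,d)$ are semistable \cite{fedorchuk}.

Unequal degrees are harder because symmetric examples are scarce. The ideal
$(x_1^d,\dots,x_N^d)$ is preserved by a group acting irreducibly on the linear
forms, so all of its Hilbert points are semistable by Kempf's theorem
\cite{kempf}. The ideal $(x_1^{d_1},\dots,x_N^{d_N})$, on the other hand, is
destabilized by a diagonal one-parameter subgroup. We work instead with ideals
preserved by a single reflection. This splits off one variable $u$. Induction
controls the weights of the other variables, and it remains to find one monomial
basis in which $u$ occurs at most the average number of times and another in
which it occurs at least the average number of times.

The use of Kempf's theorem to reduce Hilbert stability to a search for monomial
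bases is due to Morrison and Swinarski \cite{MS}. The device of balancing
explicit bases whose weights have opposite signs is from \cite{AFS}. When $c<N$,
our special member is a cyclic cover, and we apply induction to its base and its
branch divisor. Campo, DeVleming, and Duarte Guerreiro use an induction of the
same shape to prove K-stability of general Fano complete intersections
\cite{CDG}; see also \cite{AGP}. Their induction can stop once the branch divisor
is no longer Fano. Ours must continue down to Artinian rings, where there is no
branch divisor left. At that point we need a different construction, in which the
two bases come from two different members of one linear family (Sections
\ref{S:artinian}, \ref{S:far}, and \ref{S:near}).

Let us record three consequences of the main result. Write $\overline{H}^{\,m}_\dd$
for the closure of the locus of $m^{th}$ Hilbert points of complete intersections
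of type $\dd$, and write $\mu$ for the slope of a vector bundle on a curve.

\begin{corollary}\label{C:main}\hfill
\begin{enumerate}
\item The quotient $\overline{H}^{\,m}_\dd\gitq\SL(N)$ is non-empty for every
$m$. If $1\leq c<N$, $\dd\neq(2)$, and $m\geq d_c$, it is a projective birational
model of the moduli space of complete intersections of type $\dd$ in $\PP^{N-1}$.
\item The Macaulay inverse system of a general Artinian complete intersection of
any type is a semistable form.
\item Let $\cE$ be a vector bundle of rank $N$ on a smooth projective curve $B$.
Let $\mathcal{X}\subset\Proj\Sym\cE$ be a closed subscheme, with flat projection
$\pi\colon\mathcal{X}\to B$, one of whose fibers is defined by a member of
$U^\circ_\dd$, where $c<N$. Then for every $m\geq1$ the image $\cE_m$ of
$\Sym^m\cE\to\pi_*\cO_{\mathcal{X}}(m)$ satisfies $\mu(\cE_m)\geq m\,\mu(\cE)$.
\end{enumerate}
\end{corollary}

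Part (1) holds because $I_m$ determines the subscheme when $m\geq d_c$. Part (2)
is the case $m=\sum(d_i-1)$ of Theorem \ref{T:main}(1). Part (3) is the
inequality that Cornalba and Harris derive from the semistability of an $m^{th}$
Hilbert point \cite[proof of Theorem 1.1]{CH}.

\subsubsection*{Notation and conventions}
The ground field is $\CC$. We write $V=S_1$, so that $S=\Sym V$. The number
$h_m=\dim(S/I)_m$ depends only on $N$, $\dd$, and $m$. The symbol $[a,b)$ denotes
the set of integers $j$ with $a\leq j<b$, where $b=\infty$ is allowed. We often
identify a regular sequence with the ideal it generates.

\section{GIT background}\label{S:git}

The \emph{$m^{th}$ Hilbert point} $[I]_m\in\PP\bigl(\bigwedge^{h_m}S_m^\vee\bigr)$
is the line spanned by the top exterior power of the quotient map
$S_m\to(S/I)_m$. Let $v$ be a non-zero vector on this line. The point $[I]_m$ is
\emph{semistable} if $0$ is not in the closure of $\SL(V)\cdot v$. It is
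\emph{stable} if this orbit is closed and $v$ has finite stabilizer. Both
conditions are open on $U_\dd$ \cite{git}. If $I_m=0$, or $I_m=S_m$, or $N=1$,
then $\SL(V)$ fixes $v$, and $[I]_m$ is semistable.

A \emph{weighted basis} of $V$ is a basis $x_1,\dots,x_N$ together with rational
numbers $\rho=(\rho_1,\dots,\rho_N)$ whose sum is zero. A \emph{monomial basis}
of $(S/I)_m$ is a set $\B$ of monomials in the $x_i$ that maps to a basis of
$(S/I)_m$. Its \emph{weight} is
\[
w_\rho(\B)=\sum_{x^\alpha\in\B}\ \sum_{i=1}^N\alpha_i\rho_i .
\]
The monomial bases index the non-zero Pl\"ucker coordinates of $v$. For integral
$\rho$, the one-parameter subgroup $x_i\mapsto t^{-\rho_i}x_i$ multiplies the
coordinate indexed by $\B$ by $t^{w_\rho(\B)}$. The Hilbert--Mumford criterion
\cite[Theorem 2.1]{git} therefore reads as follows.

\begin{prop}[Numerical Criterion]\label{P:HM}
The point $[I]_m$ is semistable (resp., stable) if and only if, for every
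weighted basis with $\rho\neq0$, some monomial basis of $(S/I)_m$ has
non-positive (resp., negative) weight.
\end{prop}

Symmetry reduces the number of weighted bases to be tested. The next statement is
a standard consequence of Kempf's work, and is also a form of Luna's criterion.

\begin{prop}[Kempf's Criterion]\label{P:kempf}
Let $H\subset\GL(V)$ be a finite group preserving $I$. Suppose that every
non-trivial one-parameter subgroup of $\SL(V)$ commuting with $H$ admits a
monomial basis of $(S/I)_m$ of non-positive (resp., negative) weight. Then
$[I]_m$ is semistable (resp., the orbit of $v$ is closed).
\end{prop}

\begin{proof}
Multiplying the elements of $H$ by roots of unity and taking the group they
generate, we may assume that $H\subset\SL(V)$. Then $H$ fixes $v^{\otimes n}$ for
some $n\geq1$. The map $v\mapsto v^{\otimes n}$ is finite, so closedness of
orbits and existence of limits can be tested on $v^{\otimes n}$.

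Suppose that $0$ lies in the orbit closure (resp., that the orbit is not closed).
By \cite[Theorem 3.4 and Corollary 3.5]{kempf}, there is a non-trivial
one-parameter subgroup $\lambda$ such that $\lim_{t\to0}\lambda(t)v$ is zero
(resp., exists), and whose parabolic subgroup $P(\lambda)$ contains the
stabilizer of $v^{\otimes n}$. So $H$ preserves the weight filtration of
$\lambda$ on $V$. An $H$-invariant splitting of this filtration defines a
$P(\lambda)$-conjugate of $\lambda$ that commutes with $H$. The limit of $v$
under this conjugate is again zero (resp., exists), contrary to the hypothesis.
\end{proof}

We apply this mainly to a group generated by a reflection. Let $N\geq2$, fix a
decomposition $V=V'\oplus\CC u$, and put $S'=\Sym V'$. For $d\geq2$, let $\mu_d$
act trivially on $V'$ and by $d^{th}$ roots of unity on $u$. For a set $\B$ of
monomials in $u$ and a basis of $V'$, let $\deg_u\B$ be the sum of the exponents
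of $u$. In a monomial basis of $(S/I)_m$, the average number of occurrences of a
variable is
\[
\tau:=mh_m/N .
\]

A one-parameter subgroup commuting with $\mu_d$ is diagonal in a basis
$x_1,\dots,x_{N-1},u$ with $x_i\in V'$. Let $\rho$ be its weight vector, and let
$\rho_u$ be the weight of $u$. The numbers $\rho'_i=\rho_i+\rho_u/(N-1)$ make
$x_1,\dots,x_{N-1}$ a weighted basis of $V'$. Giving $u$ the $\rho'$-weight zero,
we have
\begin{equation}\label{E:split}
w_\rho(\B)=w_{\rho'}(\B)+\frac{N}{N-1}\,\rho_u\,(\deg_u\B-\tau)
\end{equation}
for every monomial basis $\B$ of $(S/I)_m$.

\begin{definition}
Fix $m$. An integer $e$ is \emph{admissible} for $I$ if, for every weighted basis
of $V'$ with weights $\rho'$, there is a monomial basis $\B$ of $(S/I)_m$ with
$\deg_u\B=e$ and $w_{\rho'}(\B)\leq0$.
\end{definition}

In the next lemma it is important that the two integers need not be admissible
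for the same ideal.

\begin{lemma}\label{L:two-sided}
Let $Z\subset U_\dd$ be an irreducible locally closed family of $\mu_d$-invariant
ideals. Suppose that $e^-\leq\tau\leq e^+$, and that each of $e^-$ and $e^+$ is
admissible for some member of $Z$. Then $[I]_m$ is semistable for general
$I\in Z$.
\end{lemma}

\begin{proof}
Decompose $\bigwedge^{h_m}S_m^\vee$ into $\SL(V')$-submodules according to
$\deg_u$, and write $v=\sum_e v_e$. By the Hilbert--Mumford criterion for
$\SL(V')$, the integer $e$ is admissible exactly when $v_e$ lies outside the null
cone of $\SL(V')$. The null cone is closed, and locally on $U_\dd$ we can choose
$v$ to be a regular function of $I$. Hence admissibility of $e$ is an open
condition. Since $Z$ is irreducible, both $e^-$ and $e^+$ are admissible for a
general $I\in Z$.

Now take a one-parameter subgroup commuting with $\mu_d$. We use $e^-$ if
$\rho_u\geq0$ and $e^+$ if $\rho_u<0$. In both cases \eqref{E:split} gives a
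monomial basis of non-positive weight, and Proposition \ref{P:kempf} applies.
\end{proof}

Finally, we recall why it suffices to treat one value of $m$ at a time.

\begin{lemma}\label{L:uniform}
There is an $m_0$ such that the set of $I\in U_\dd$ for which $[I]_m$ is
semistable (resp., stable) is the same for all $m\geq m_0$.
\end{lemma}

\begin{proof}
Fix a basis of $V$. The set $\mathcal{J}$ of monomial ideals with Hilbert
function $(h_m)_{m\geq0}$ is an antichain under inclusion, and so is finite
\cite{maclagan}. For $J\in\mathcal{J}$, let $s_m(J)\in\ZZ^N$ be the sum of the
exponent vectors of the degree $m$ monomials outside $J$. For large $m$, its
entries are polynomials in $m$.

Let $\Sigma(I)\subset\mathcal{J}$ be the set of monomial initial ideals of $I$.
For a graded monomial order refining $\rho$, the standard monomials of degree $m$
form a monomial basis of least weight. So the least weight of a monomial basis is
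$\min_{J\in\Sigma(I)}\langle\rho,s_m(J)\rangle$. For a subset
$\Sigma\subset\mathcal{J}$, consider the condition
\[
\min_{J\in\Sigma}\,\langle\rho,s_m(J)\rangle\leq0\quad(\text{resp., }<0)
\qquad\text{for all $\rho\neq0$ with $\textstyle\sum_i\rho_i=0$.}
\]
As the $s_m(J)$ are integral, we may let $\rho$ be real. For large $m$ the
condition is semialgebraic in $m$, so it either holds for all large $m$ or fails
for all large $m$. There are finitely many $\Sigma$. By Proposition \ref{P:HM},
$[I]_m$ is semistable (resp., stable) exactly when the condition holds for
$\Sigma(\gamma I)$ for all $\gamma\in\GL(V)$. The lemma follows.
\end{proof}

\section{Complete intersections with $\mu_d$-action}\label{S:special}

In this section we describe the special ideals used in the proof, construct
monomial bases for them, and count the occurrences of $u$ in these bases. We fix
$m$ and a type $\dd$ with $c\geq1$, and we set $d=d_1$.

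\subsection{Lattice points in a box}
Put $d_i=\infty$ for $c<i\leq N$. Then $h_m$ is the number of points
$\alpha\in\prod_{i=1}^N[0,d_i)$ with $|\alpha|=m$. Let $t_i$ be the sum of
$\alpha_i$ over these points. The mean of $t_1,\dots,t_N$ is $\tau$.

\begin{lemma}\label{L:box}\hfill
\begin{enumerate}
\item Let $0\leq a\leq b\leq\infty$ and $n\geq0$. Over the points
$(i,j)\in[0,a)\times[0,b)$ with $i+j=n$, we have $\sum i\leq\sum j$. The
inequality is strict if one of these points has $j\geq a$.
\item We have $t_1\leq\dots\leq t_N$, and so $t_1\leq\tau\leq t_N$. If $c<N$ and
$m\geq d$, then $t_1<\tau<t_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points with $j<a$ are permuted by $(i,j)\mapsto(j,i)$, and the others satisfy
$j\geq a>i$. This proves (1). To obtain (2), apply (1) to two coordinates of
$\alpha$ while fixing the rest. If $c<N$ and $m\geq d$, the point $(0,\dots,0,m)$
shows that $t_1<t_N$.
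\end{proof}

\subsection{Cyclic covers}\label{S:covers}
Let $g\in S'_d$, let $f_2,\dots,f_k$ be a regular sequence of forms in $S'$, and
set
\[
R=S/(u^d-g,f_2,\dots,f_k),\qquad
A=S'/(f_2,\dots,f_k),\qquad
C=S'/(g,f_2,\dots,f_k).
\]
Geometrically, $\Proj R$ is the cyclic cover of $\Proj A$ branched along
$\Proj C$. Fix any basis of $V'$, and let $\A_n$ and $\cC_n$ be any monomial
bases of $A_n$ and $C_n$. They are empty for $n<0$.

\begin{lemma}\label{L:cover}\hfill
\begin{enumerate}
\item The set $\bigcup_{j=0}^{d-1}u^j\A_{m-j}$ is a monomial basis of $R_m$.
\item Suppose that $g,f_2,\dots,f_k$ is a regular sequence. Then $u$ is a
non-zerodivisor on $R$, and $\bigcup_{j=0}^{r-1}u^j\cC_{m-j}$ is a monomial basis
of $(R/u^rR)_m$ for every $r\geq0$. In particular,
$\bigcup_{j=0}^{m}u^j\cC_{m-j}$ is a monomial basis of $R_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $R=A[u]/(u^d-g)$ is free over $A$ with basis
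$1,u,\dots,u^{d-1}$. In (2), the form $g$ is a non-zerodivisor on $A$, hence on
$R$, and $u^d=g$ in $R$. So $u$ is a non-zerodivisor, and multiplication by $u^j$
identifies $C=R/uR$ with $u^jR/u^{j+1}R$.
\end{proof}

\subsection{Artinian sections of cyclic covers}\label{S:artinian}
Suppose now that $c=N\geq2$, and write $D=d_N$. There is no regular sequence of
length $N$ in $S'$, so Lemma \ref{L:cover}(2) does not apply with $k=N$. We apply
it with $k=N-1$ and take the last equation to be divisible by a power of $u$.

Let $0\leq r\leq D-1$. Choose forms $g,f_2,\dots,f_{N-1},q\in S'$ of degrees
$d,d_2,\dots,d_{N-1},D-r$ such that
\[
C=S'/(g,f_2,\dots,f_{N-1})\qquad\text{and}\qquad A=S'/(f_2,\dots,f_{N-1},q)
\]
are Artinian, and let $\cC_n$ and $\A_n$ be monomial bases of $C_n$ and $A_n$. Set
\begin{equation}\label{E:Ir}
I^{(r)}=(u^d-g,\ f_2,\ \dots,\ f_{N-1},\ u^rq).
\end{equation}
For $0\leq r\leq D$, define
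\[
E_r=\bigl([0,r)\times[0,d)\bigr)\ \cup\ \bigl([r,r+d)\times[0,D-r)\bigr)\ \subset\ \ZZ^2 .
\]
Let $e(r)$ be the sum of $j$ over all
$\bigl((j,i),\beta\bigr)\in E_r\times\prod_{k=2}^{N-1}[0,d_k)$ with
$j+i+|\beta|=m$.

\begin{lemma}\label{L:artinian}
The ideal $I^{(r)}$ is a complete intersection of type $\dd$, and
\[
\B=\bigcup_{j=0}^{r-1}u^j\cC_{m-j}\ \cup\ \bigcup_{j=r}^{r+d-1}u^j\A_{m-j}
\]
is a monomial basis of $(S/I^{(r)})_m$ with $\deg_u\B=e(r)$.
\end{lemma}

\begin{proof}
Let $R=S/(u^d-g,f_2,\dots,f_{N-1})$. Since $u$ is a non-zerodivisor on $R$, there
is an exact sequence
\[
0\longrightarrow(R/qR)(-r)\xrightarrow{\ u^r\ }S/I^{(r)}\longrightarrow R/u^rR\longrightarrow0 .
\]
Apply Lemma \ref{L:cover}(1) to $R/qR$ and Lemma \ref{L:cover}(2) to $R/u^rR$.
This shows that $S/I^{(r)}$ is Artinian and that $\B$ is a basis in degree $m$.
The sizes of $\cC_{m-j}$ and $\A_{m-j}$ are the numbers of points with coordinate
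sum $m-j$ in $[0,d)\times\prod_{k=2}^{N-1}[0,d_k)$ and
$[0,D-r)\times\prod_{k=2}^{N-1}[0,d_k)$, respectively. Hence $\deg_u\B=e(r)$.
\end{proof}

\begin{lemma}\label{L:e}
The numbers $e(r)$ satisfy:
\begin{enumerate}
\item $e(0)=t_1$;
\item $e(r)\leq e(r+1)$ for $0\leq r\leq D-d$;
\item $e(r)\geq t_N$ for $D-d\leq r\leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E_0=[0,d)\times[0,D)$ and $E_D=[0,D)\times[0,d)$. Hence $e(0)=t_1$ and
$e(D)=t_N$. To compare two values of $e$, it suffices to compare the sums of the
first coordinates along each line $j+i=n$. The number of points of $E_r$ on such
a line does not depend on $r$, because
\begin{equation}\label{E:series}
\sum_{(j,i)\in E_r}z^{j+i}
=\frac{(1-z^r)(1-z^d)+z^r(1-z^d)(1-z^{D-r})}{(1-z)^2}
=\frac{(1-z^d)(1-z^D)}{(1-z)^2}.
\end{equation}

Suppose that $r\leq D-d$. Then $\{r\}\times[0,d)\subset E_r$, so every point of
$E_{r+1}\setminus E_r$ has first coordinate $r+d$. Every point of $E_r$ has first
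coordinate less than $r+d$. This proves (2).

Suppose that $r\geq D-d$. Remove $[0,r)\times[0,d)$ from $E_r$ and from $E_D$,
and translate by $(-r,0)$. What remains is the rectangle $[0,d)\times[0,D-r)$ and
its transpose, respectively. Since $D-r\leq d$, Lemma \ref{L:box}(1) gives
$e(r)\geq e(D)$. This proves (3).
\end{proof}

\section{Monomial bases and semistability}\label{S:semistable}

\begin{theorem}\label{T:semistable}
For every $N\geq1$, every type $\dd$ with $0\leq c\leq N$, and every $m$, a
general complete intersection of type $\dd$ has semistable $m^{th}$ Hilbert point.
\end{theorem}

The proof occupies this section. Since $U_\dd$ is irreducible and semistability
is open, it suffices to find one semistable member. The cases $N=1$ and $c=0$ are
trivial. We assume that $N\geq2$, that $c\geq1$, and that the theorem holds in
$N-1$ variables. Intersecting finitely many open sets, we obtain the induction
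hypothesis in the following form.
\begin{itemize}
\item[$(*)$] Let $J\subset S'$ be a general complete intersection of any type,
with all degrees at least $2$. Then for every weighted basis of $V'$ and every
$n\leq m$, the space $(S'/J)_n$ has a monomial basis of non-positive weight.
\end{itemize}
We keep the notation $d=d_1$ and, when $c=N$, also $D=d_N$.

\subsection{The case $c<N$}\label{S:positive}
Choose a general regular sequence $g,f_2,\dots,f_c$ of type $\dd$ in $S'$, and set
\begin{equation}\label{E:cover}
I=(u^d-g,f_2,\dots,f_c).
\end{equation}
Both $(f_2,\dots,f_c)$ and $(g,f_2,\dots,f_c)$ are general complete intersections
in $S'$. Given a weighted basis of $V'$, use $(*)$ to choose all the bases $\A_n$
and $\cC_n$ of Section \ref{S:covers} of non-positive weight. By Lemma
\ref{L:cover}, the sets
\begin{equation}\label{E:Bpm}
\B^-=\bigcup_{j=0}^{d-1}u^j\A_{m-j}\qquad\text{and}\qquad
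\B^+=\bigcup_{j=0}^{m}u^j\cC_{m-j}
\end{equation}
are monomial bases of $(S/I)_m$ of non-positive $\rho'$-weight.

The sizes of $\A_n$ and $\cC_n$ are the numbers of points with coordinate sum $n$
in $\prod_{i=2}^{N}[0,d_i)$ and $\prod_{i=1}^{N-1}[0,d_i)$, respectively. Since
$d_1=d$ and $d_N=\infty$, we get
\[
\deg_u\B^-=t_1,\qquad\deg_u\B^+=t_N .
\]
Thus $t_1$ and $t_N$ are admissible for $I$. By Lemma \ref{L:box}(2) and Lemma
\ref{L:two-sided}, the point $[I]_m$ is semistable.

\subsection{The Artinian case with $D\geq d+2$}\label{S:far}
Let $0\leq r\leq D-2$, and choose the forms in \eqref{E:Ir} generally. Then
$\deg q\geq2$, so $(*)$ applies to both rings $C$ and $A$ of Section
\ref{S:artinian}. By Lemma \ref{L:artinian}, the integer $e(r)$ is admissible for
$I^{(r)}$. We must avoid $r=D-1$, because $(*)$ fails for ideals containing a
linear form.

\begin{lemma}\label{L:choice}
There is an $r$ with $0\leq r\leq D-d-2$ and $e(r)\leq\tau\leq e(r+d)$.
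\end{lemma}

\begin{proof}
Since $e(0)=t_1\leq\tau$, there is a largest $r$ with $0\leq r\leq D-d-2$ and
$e(r)\leq\tau$. If $r+d\leq D-d-2$, then $e(r+d)>\tau$ by maximality. If
$r+d=D-d-1$, then $r<r+d-1=D-d-2$, so maximality and Lemma \ref{L:e}(2) give
$\tau<e(r+d-1)\leq e(r+d)$. If $r+d\geq D-d$, then $e(r+d)\geq t_N\geq\tau$ by
Lemma \ref{L:e}(3).
\end{proof}

Fix such an $r$. Let $Z\subset U_\dd$ consist of the regular sequences whose first
$N-1$ members are $\mu_d$-invariant and whose last member transforms under $\mu_d$
by the same character as $u^r$. This is an open subset of a vector space, and its
members generate $\mu_d$-invariant ideals. It contains all ideals of the form
$I^{(r)}$ and all ideals of the form $I^{(r+d)}$. Since $r+d\leq D-2$, each of
$e(r)$ and $e(r+d)$ is admissible for some member of $Z$. By Lemma
\ref{L:two-sided}, a general member of $Z$ has semistable $m^{th}$ Hilbert point.

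\subsection{The Artinian case with $D\leq d+1$}\label{S:near}
Here we use the group $H=(\mu_d)^N$, acting diagonally on a fixed basis
$x_1,\dots,x_N$ of $V$. The $x_i$ have distinct characters, so a one-parameter
subgroup commuting with $H$ is diagonal in this basis.

Let $I^-=(x_1^{d_1},\dots,x_N^{d_N})$, and let $\B^-$ be the set of degree $m$
monomials outside $I^-$. The variable $x_i$ occurs $t_i$ times in $\B^-$. If
$D=d$, then all the $t_i$ are equal. So $\B^-$ has weight zero for every $\rho$,
and $[I^-]_m$ is semistable by Proposition \ref{P:kempf}.

Suppose that $D=d+1$, say $d_i=d$ for $i\leq p$ and $d_i=d+1$ for $i>p$, where
$1\leq p<N$. Let $L$ be the span of $x_1^d,\dots,x_N^d$. Let $Z\subset U_\dd$
consist of the regular sequences with
\[
f_i\in L\quad\text{for }i\leq p,\qquad f_i\in x_iL\quad\text{for }i>p .
\]
This is an irreducible family of $H$-invariant ideals, and it contains $I^-$. As
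a family of ideals, it is preserved by the group $\Gamma$ of permutations of the
variables that preserve $\{x_1,\dots,x_p\}$. For a set $\B$ of monomials, let
$\sigma(\B)$ be the total number of occurrences of $x_1,\dots,x_p$. Then
\[
\sigma(\B^-)=p\,t_1\leq p\,\tau .
\]

Put $k=\min(p,N-p)$. Let $I^+\in Z$ be obtained from $I^-$ by replacing the
generator $x_i^d$ with $x_i^d-x_{p+i}^d$ for $1\leq i\leq k$. Then $S/I^+$ is the
tensor product of the $k$ rings
\[
\CC[x_i,x_{p+i}]\big/\bigl(x_i^d-x_{p+i}^d,\ x_{p+i}^{d+1}\bigr)
=\CC[x_i,x_{p+i}]\big/\bigl(x_i^d-x_{p+i}^d,\ x_i^d\,x_{p+i}\bigr)
\]
and of the rings $\CC[x_l]/(x_l^{d_l})$ for the unpaired variables. By Lemma
\ref{L:artinian}, applied in two variables with $r=d$, the $i^{th}$ of these $k$
rings has the basis $\{x_i^ax_{p+i}^b:(a,b)\in E_d\}$. Taking products, we obtain
a monomial basis $\B^+$ of $(S/I^+)_m$.

By \eqref{E:series}, each paired factor has the same Hilbert series as the
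corresponding factor of $S/I^-$. Hence an unpaired variable $x_i$ with $i\leq p$
occurs $t_1$ times in $\B^+$, and each of $x_1,\dots,x_k$ occurs $e(d)$ times. By
Lemma \ref{L:e}(3) we have $e(d)\geq t_N$. Therefore
\[
\sigma(\B^+)\geq k\,t_N+(p-k)\,t_1\geq p\,\tau ,
\]
because the middle term is the sum of the $p$ largest of $t_1,\dots,t_N$.

Each set $\gamma\B^{\pm}$, for $\gamma\in\Gamma$, is a monomial basis for some
member of $Z$. So all of these sets are monomial bases for a general $I\in Z$.
Let $\rho$ be a weight vector, and let $\bar\rho$ be the mean of
$\rho_1,\dots,\rho_p$. Averaging over $\Gamma$ gives
\[
\frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma}w_\rho(\gamma\B^\pm)
=\frac{N}{N-p}\,\bar\rho\,\bigl(\sigma(\B^\pm)-p\,\tau\bigr).
\]
For one of the two signs the right side is non-positive, so some $\gamma\B^\pm$
has non-positive weight. By Proposition \ref{P:kempf}, the point $[I]_m$ is
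semistable. This completes the proof of Theorem \ref{T:semistable}. \qed

\section{Non-semistability results}\label{S:unstable}

When the degrees differ, a smooth complete intersection can lie on a singular
hypersurface of lowest degree. This can destabilize Hilbert points in degrees well
above those of the equations.

\begin{prop}\label{P:unstable}
Let $X\subset\PP^3$ be a complete intersection of a quadric of rank $3$ and a
surface of degree $d\geq6$. Then the $m^{th}$ Hilbert point of $X$ is not
semistable for $d\leq m\leq3d/2-3$. A general such $X$ is smooth.
\end{prop}

\begin{proof}
A general surface misses the vertex of the quadric, so the last assertion follows
from Bertini's theorem. Choose coordinates $x_1,x_2,x_3,u$ in which the quadric
$Q$ does not involve $u$. The ring $S'/(Q)$ has dimension $2n+1$ in degree $n$.
Hence a monomial basis $\B$ of $(S/I)_m$ contains at most $2(m-j)+1$ monomials in
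which $u$ has exponent $j$. Since
\[
h_m=\sum_{j=0}^{d-1}\bigl(2(m-j)+1\bigr)=d(2m-d+2),
\]
it follows that
\[
\deg_u\B\geq\sum_{j=0}^{d-1}j\bigl(2(m-j)+1\bigr)=\frac{d(d-1)(6m-4d+5)}{6}.
\]
For $\rho=(-1,-1,-1,3)$ we obtain
\[
w_\rho(\B)=4\deg_u\B-mh_m\geq\frac d3\Bigl(d^2-10+3(m-d)(3d-6-2m)\Bigr),
\]
which is positive in the stated range. Now apply Proposition \ref{P:HM}.
\end{proof}

\section{Stability of general complete intersections}\label{S:stable}

We now return to the bases \eqref{E:Bpm} and determine when their weights can be
made negative. We first need to know that the stabilizers are finite.

\begin{lemma}\label{L:finite}
Suppose that $1\leq c<N$, $\dd\neq(2)$, and $m\geq d_c$. If $I$ is a general ideal
of the form \eqref{E:cover}, then $[I]_m$ has finite stabilizer in $\SL(V)$.
\end{lemma}

\begin{proof}
Let $X\subset\PP^{N-1}$ be defined by $I$. Since $m\geq d_c$, the space $I_m$ cuts
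out $X$, so the stabilizer of $[I]_m$ preserves $X$. The scheme $X$ is a cyclic
cover of the smooth scheme $Y=\{f_2=\dots=f_c=0\}\subset\PP^{N-2}$, and the branch
locus $Y\cap\{g=0\}$ is smooth or empty. Hence $X$ is smooth. If $\dim X\geq1$,
we use the fact that a smooth complete intersection of positive dimension and of
type $\dd\neq(2)$ with $c\geq1$ has finitely many projective automorphisms
\cite[Th\'eor\`eme 1.6]{benoist}.

Suppose that $\dim X=0$. Then $X$ is a finite set spanning $\PP^{N-1}$, and it is
enough to show that a linear map fixing each of its points is a scalar. If $c=1$,
then $X$ consists of at least three points of $\PP^1$, and this is clear. If
$c\geq2$, then $Y$ has at least two points. So $X$ lies on at least two lines
through the point $[0:\dots:0:1]\notin X$, with $d\geq2$ points on each line.
Choose two points on each of two such lines. These four points are coplanar and no
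three are collinear, so the map has the same eigenvalue at all four. It follows
that it has the same eigenvalue at every point of $X$, and so it is a scalar.
\end{proof}

\begin{theorem}\label{T:stable}
Let $N\geq2$ and $c<N$, and fix $m\geq1$. A general complete intersection of type
$\dd$ has stable $m^{th}$ Hilbert point if the list of degrees $d_i\leq m$ is
neither empty nor equal to $(2)$. In those two cases, no complete intersection of
type $\dd$ has stable $m^{th}$ Hilbert point.
\end{theorem}

\begin{proof}
Equations of degree greater than $m$ do not affect $I_m$, so we discard them and
assume that all $d_i\leq m$. If $c=0$, then $\SL(V)$ fixes $[I]_m$. If $\dd=(2)$,
then the stabilizer of the quadric has positive dimension. In these cases $[I]_m$
is not stable.

For the remaining cases we use induction on $N$. Since stability is open, it
suffices to find one stable member. Let $I$ be a general ideal of the form
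\eqref{E:cover}. By Lemma \ref{L:finite}, we need only show that the orbit of $v$
is closed.

If $N=3$ and $\dd=(2,2)$, then $I$ defines four points of $\PP^2$ with no three
collinear. They are preserved by a copy of the symmetric group on four letters
acting irreducibly on $V$. No non-trivial one-parameter subgroup of $\SL(V)$
commutes with this group, so the orbit is closed by Proposition \ref{P:kempf}. We
now exclude this case.

Take a non-trivial one-parameter subgroup commuting with $\mu_d$, and define
$\rho_u$ and $\rho'$ as in \eqref{E:split}. By Proposition \ref{P:kempf}, it is
enough to find a monomial basis of negative weight. As in Section
\ref{S:positive}, choose the bases $\B^\pm$ of \eqref{E:Bpm} so that every $\A_n$
and $\cC_n$ has non-positive $\rho'$-weight.

Suppose that $\rho_u\neq0$. By Lemma \ref{L:box}(2) we have
$\deg_u\B^-<\tau<\deg_u\B^+$. So \eqref{E:split} shows that one of $\B^-$ and
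$\B^+$ has negative weight.

Suppose that $\rho_u=0$. Then $\rho'\neq0$, so $N\geq3$, and $w_\rho=w_{\rho'}$.
If $c\leq N-2$, the induction hypothesis applies to $(g,f_2,\dots,f_c)\subset S'$.
We can then choose $\cC_m$ of negative weight, which makes the weight of $\B^+$
negative. If $c=N-1$, consider instead $(f_2,\dots,f_c)\subset S'$. It has
$N-2\geq1$ equations in $N-1$ variables. Its type is not $(2)$, since we have
excluded the case $N=3$, $\dd=(2,2)$. By induction we can choose $\A_m$ of
negative weight, which makes the weight of $\B^-$ negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $m_0$ as in Lemma \ref{L:uniform} and larger than every $d_i$. Let
$U^\circ_\dd$ be the intersection, over $1\leq m\leq m_0$, of the non-empty open
sets given by Theorem \ref{T:semistable} and, if $c<N$, by Theorem \ref{T:stable}.
Its members satisfy both assertions for $m\leq m_0$, and by Lemma \ref{L:uniform}
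for all larger $m$ as well.
\end{proof}

\end{document}
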